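\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\h}{\mathcal H}
\newcommand{\bdy}{\partial}

\title{A short proof of the relative Kolchin theorem\\ for $\Out(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The relative Kolchin theorem of Handel and Mosher concerns a finitely generated subgroup of $\IA_n(\Z/3)$ whose elements grow polynomially relative to an invariant free factor system $\F$. It says that every maximal invariant filtration from $\F$ to $\{[F_n]\}$ proceeds by one-edge extensions.

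We give a short proof using simplicial trees. The main step is to replace the factors of $\F$ by finite quotients. The subgroup then becomes finite, and a pair of vertices that it preserves can be lifted back to $F_n$. We also give a one-page proof, by linear algebra, that a free factor system which is periodic under an element of $\IA_n(\Z/3)$ is fixed by it.
\end{abstract}

\section{Introduction}

On the way to the Tits alternative for $\Out(F_n)$, Bestvina, Feighn and Handel \cite{BFH2} proved an analogue of Kolchin's theorem: a finitely generated group of unipotent, polynomially growing outer automorphisms preserves a filtration by free factor systems that rises one edge at a time. Handel and Mosher \cite{HM} extended this to groups that may grow exponentially inside an invariant free factor system. Our purpose is to give a short proof of their theorem, without assuming the absolute case.

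Write $F=F_n$, and let $\IA_n(\Z/3)$ be the subgroup of $\Out(F)$ acting trivially on $H_1(F;\Z/3)$. Let $\F$ be a proper free factor system, possibly empty, realized by a subgraph $K$ of a marked graph $G$. An outer automorphism $\phi$ preserving $\F$ belongs to $\PG^\F$ if, for each conjugacy class $[c]$, the number of edges of $G\setminus K$ in the circuit representing $\phi^k[c]$ is bounded by a polynomial in $k$. An inclusion $\F\sqsubset\F'$ is a \emph{one-edge extension} if it is realized by core subgraphs $K\subset K'$ of a marked graph that differ by one edge.

\begin{theorem}[{\cite[Theorem 1.1]{HM}}]\label{main}
Suppose that $\h<\IA_n(\Z/3)$ is finitely generated, preserves the proper free factor system $\F$, and is contained in $\PG^\F$. Then in any maximal filtration
$\F=\F_0\sqsubset\F_1\sqsubset\cdots\sqsubset\F_m=\{[F]\}$
by $\h$-invariant free factor systems, every step is a one-edge extension.
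\end{theorem}

We prove it in a form that refers to trees. Call $\h$ \emph{irreducible rel $\F$} if no $\h$-invariant free factor system lies strictly between $\F$ and $\{[F]\}$. A \emph{Grushko tree} for $\F$ is a minimal simplicial $F$-tree with trivial edge stabilizers whose nontrivial vertex stabilizers are exactly the subgroups $A$ with $[A]\in\F$.

\begin{theorem}\label{tree}
Let $\h$ and $\F$ be as in Theorem~\ref{main}. If $\h$ is irreducible rel $\F$, then some Grushko tree for $\F$ has only one orbit of edges.
\end{theorem}

\begin{proof}[Proof that Theorem~\ref{tree} implies Theorem~\ref{main}]
Let $[B]$ be a component of $\F_i$ that is not a component of $\F_{i-1}$, and let $\F_B$ be the part of $\F_{i-1}$ carried by $B$. The components of $\F_i$ span distinct subspaces of $H_1(F;\Z/3)$, so $\h$ fixes each of them. Maximality then gives $\F_{i-1}=(\F_i\setminus\{[B]\})\cup\F_B$, and shows that the image of $\h$ in $\Out(B)$ is irreducible rel $\F_B$. This image is finitely generated, acts trivially on $H_1(B;\Z/3)\subset H_1(F;\Z/3)$, and lies in $\PG^{\F_B}$ (see Section~\ref{SecPG}).

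Theorem~\ref{tree} therefore presents $B$ as a graph of groups with one edge, trivial edge group, and nontrivial vertex groups given by $\F_B$. Replace its vertices by roses, add disjoint roses for the other components of $\F_i$, and extend to a marked graph. This exhibits $\F_{i-1}\sqsubset\F_i$ as a one-edge extension.
\end{proof}

\subsection*{Three steps}
The proof of Theorem~\ref{tree} rests on the following statements.
\begin{description}
\item[Theorem~\ref{periodic}:] Periodic free factor systems of elements of $\IA_n(\Z/3)$ are fixed. This comes from a computation of eigenvalues.
\item[Proposition~\ref{elliptic}:] Each element of $\h$ has a power that fixes a Grushko tree. Otherwise, a single product $\psi\phi^k\in\h$ grows exponentially or $\h$ is reducible.
\item[Proposition~\ref{nielsen}:] Powers of the generators have a common Nielsen pair that spans an edge of a Grushko tree. The pair is found in a virtually free quotient of $F$, where the previous step forces the image of $\h$ to be finite.
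\end{description}

\paragraph{Connections with earlier work:}
This division into steps is that of \cite{HM}, and the last two steps go back to \cite{BFH2}. The proofs compare as follows.

Section~\ref{SecPeriodic} replaces Sections 4 and 5 of \cite{HM}, which analyze completely split train track maps and geometric models. It uses Minkowski's congruence argument, in the spirit of Bass and Lubotzky \cite{BL}, on a filtration studied by Kawazumi and Kuno \cite{KK}.

Section~\ref{SecElliptic} replaces Sections 6 and 7 of \cite{HM}. The doubling in Lemma~\ref{doubling} is the mechanism of \cite[Proposition 5.5]{BFH2} and \cite[Section 7]{HM}, and the tree $T$ used there is modelled on the limit trees of \cite{CL,BFH2}. Here one argument handles both eigenrays and twistors, and no limits of trees are taken.

Sections~\ref{SecQuotient} and~\ref{SecLift} replace the counting of generations in \cite[Section 5.4]{BFH2} and \cite[Section 8]{HM}. The quotients are the simplest Dehn fillings, which have been applied to automorphism groups before, for example in \cite{MO}. Section~\ref{SecEdge} is the shortest pair argument of \cite[Sections 5.5 and 5.6]{BFH2}, with an extremal choice in place of a bouncing sequence. To our knowledge, the construction of Nielsen pairs from finite quotients and the proof of Theorem~\ref{periodic} are new.

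There is a second known route to Theorem~\ref{main}. It combines Theorem~\ref{periodic} with the subgroup classification of Guirardel and Horbez \cite[Theorem 1]{GH}. Their proof uses the hyperbolicity and boundary of the relative free factor graph, arational trees, and stationary measures. It also removes the hypothesis of finite generation, which we keep. Guerch \cite{Gue} has reproved and generalized Theorem~\ref{periodic} using JSJ decompositions and relative train tracks. We use neither of these results.

\paragraph{Contents and background.}
Section~\ref{SecPrelim} fixes notation, and Section~\ref{SecReduction} reduces Theorem~\ref{tree} to the three statements above. We assume Bass--Serre theory \cite{Serre} and the elementary properties of free factor systems. Relative train tracks are used once, for a single automorphism, in Fact~\ref{rtt}. The remaining inputs are three classical theorems:
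\begin{itemize}
\item Nonconjugate elements of a free group remain nonconjugate in some finite quotient \cite[Section I.4]{LS}.
\item If $L$ is free of finite rank, then $\Out(L)$ is virtually torsion free \cite{BT}.
\item A finitely generated virtually free group acts on a tree with finite stabilizers and finite quotient \cite{KPS}.
\end{itemize}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Preliminaries}\label{SecPrelim}

\subsection{Splittings and free factor systems}

A \emph{splitting} is a minimal action of $F$, without inversions, on a simplicial tree that is not a point. Edges have length one, and vertices of valence two are allowed. We write $F_v$ for the stabilizer of a vertex $v$, and call $v$ \emph{free} if $F_v=1$. A splitting $S$ is \emph{free} if its edge stabilizers are trivial. Its nontrivial vertex stabilizers then define a proper free factor system $\F(S)$, and $S$ is a free splitting \emph{rel $\F$} if $\F\sqsubset\F(S)$.

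A \emph{turn} at $v$ is a pair $(e,e')$ of distinct oriented edges issuing from $v$. A path \emph{takes} this turn if it contains $\bar ee'$ or $\bar e'e$.

Let $V$ be the set of subgroups $A<F$ with $[A]\in\F$. We identify $V$ with the set of nonfree vertices of each Grushko tree.

\begin{fact}\label{collapse}
Suppose that $\F\neq\emptyset$. At each free vertex of a Grushko tree choose, equivariantly, the first edge of a shortest path to $V$. Collapsing the chosen edges gives a Grushko tree with vertex set $V$.
\end{fact}

\begin{proof}
The chosen edges lead from each vertex to a unique point of $V$, so each collapsed subtree contains exactly one point of $V$.
\end{proof}

Counting half-edges gives the following bound.

\begin{fact}\label{count}
A finite connected graph with first Betti number at most $n$, and with at most $n$ vertices of valence less than three, has at most $5n$ edges.\qed
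\end{fact}

A free factor system \emph{carries} the subgroups of $A$ and the points of $\bdy A$, for each $A$ whose class is one of its components. Any collection of subgroups and boundary points is carried by a unique smallest free factor system, its \emph{support}. Indeed, chains of free factor systems have bounded length, the nontrivial intersections of factors from two systems form a third \cite[Section 2.6]{BFH1}, and $\bdy A\cap\bdy A'=\bdy(A\cap A')$.

\subsection{Splittings and the boundary}

A free splitting $S$ is obtained from the universal cover of a marked graph by collapsing an invariant forest. The ends of that cover lying ahead of an oriented edge $e$ of $S$ form a nonempty compact open set $U(e)\subset\bdy F$, with complement $U(\bar e)$. We use the following immediate consequences of this description.
\begin{itemize}
\item The sets $U(e)$, for $e$ issuing from $v$, partition $\bdy F\setminus\bdy F_v$. If $e$ points toward a vertex $x$, then $\bdy F_x\subset U(e)$.
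\item The points of $\bdy F$ not carried by $\F(S)$ are identified with the ends of $S$. The sets $U(e)$ along a ray to such a point form a neighborhood basis of it.
\item If the two fixed points of $c\in F$ lie in $U(e)$ and $U(\bar e)$ respectively, then $c$ is hyperbolic in $S$ and its axis contains $e$.
\end{itemize}
The \emph{sides} of a turn $(e,e')$ are the sets $U(e)$ and $U(e')$.

\subsection{Polynomial growth and fixed splittings}\label{SecPG}

The edge count that defines $\PG^\F$ is translation length in a Grushko tree for $\F$. This tree has an equivariant Lipschitz map to every free splitting rel $\F$. So if $\phi\in\PG^\F$, the translation length of $\phi^k[c]$ is polynomially bounded in each such splitting. In particular $\phi\in\PG^{\F'}$ for every proper $\phi$-invariant $\F'\sqsupset\F$.

Let $B$ be a free factor not carried by $\F$, with $\phi[B]=[B]$. The minimal $B$-subtree of a Grushko tree is a Grushko tree for the system that $\F$ induces on $B$. Hence the restriction of $\phi\in\PG^\F$ to $B$ grows polynomially relative to that system.

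\begin{definition}
Let $M=F\rtimes\langle t\rangle$ be the mapping torus of $\phi\in\Out(F)$. The elements of the coset $Ft$ act on $F$, and hence on $\bdy F$, as the automorphisms representing $\phi$. We say that $\phi$ \emph{fixes} a free splitting $S$ if the action of $F$ extends to an action of $M$ that induces the identity on the graph $S/F$.

In that case each edge $e$ is fixed by a unique element $t_e\in Ft$. The \emph{twist} of a turn $(e,e')$ at $v$ is the element $t_et_{e'}^{-1}\in F_v$.
\end{definition}

Twists at free vertices are trivial. A path is fixed by an element of $Ft$ if and only if all of its turns have trivial twist.

\begin{fact}\label{rtt}
If $\F$ is proper and $\phi\in\PG^\F$, then a positive power of $\phi$ fixes a free splitting rel $\F$.
\end{fact}

\begin{proof}
There is a relative train track map $f\colon G\to G$ representing $\phi$, on a graph without valence one vertices, such that some filtration element realizes $\F$; see \cite[Theorem 5.12]{BH} and \cite[Section 2.6]{BFH1}, or \cite[Theorem 2.19]{FH}. Let $H_s$ be the top stratum. Collapsing the lifts of all lower edges in the universal cover gives a free splitting $S$ rel $\F$.

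Since $f$ is onto, $H_s$ is not a zero stratum. Suppose it is exponentially growing. A high iterate of one of its edges then contains an $s$-legal subpath $EuE$ with $E\subset H_s$. The circuit $Eu$ is $s$-legal, so no edges of $H_s$ cancel in its iterates, and it grows exponentially in $S$. This is impossible. So the transition matrix of $H_s$ is a permutation matrix, and lifts of $f$ induce automorphisms of $S$. A power acts trivially on $S/F$.
\end{proof}

\section{Reducing Theorem~\ref{tree} to Theorem~\ref{periodic} and Propositions~\ref{elliptic}, \ref{nielsen}}\label{SecReduction}

The three results below are proved in the three sections that follow.

\begin{theorem}[{\cite[Theorem 3.1]{HM}}]\label{periodic}
An element of $\IA_n(\Z/3)$ preserves each free factor system that is preserved by one of its positive powers.
\end{theorem}

\begin{proposition}\label{elliptic}
Let $n\geq2$ and let $\F$ be proper. Suppose that $\h<\IA_n(\Z/3)$ is contained in $\PG^\F$ and is irreducible rel $\F$. Then each element of $\h$ has a positive power that fixes a Grushko tree.
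\end{proposition}

As in \cite{BFH2}, a \emph{Nielsen pair} for $\phi$ is a pair of distinct points of $V$ that are both fixed by a single automorphism representing $\phi$.

\begin{proposition}\label{nielsen}
Let $\F$ be nonempty and proper, and let $\h=\langle\psi_1,\dots,\psi_\kappa\rangle<\Out(F)$ preserve $\F$. Suppose that each element of $\h$ has a positive power that fixes a Grushko tree. Then there are positive powers $\phi_i$ of the $\psi_i$, a Grushko tree with vertex set $V$, and an edge of that tree whose endpoints form a Nielsen pair for every $\phi_i$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{tree}]
The case $n=1$ is trivial, so assume that $n\geq2$ and apply Proposition~\ref{elliptic}. If $\F$ were empty, all twists in a fixed Grushko tree would be trivial, and every element of $\h$ would have finite order. By Theorem~\ref{periodic}, $\h$ would preserve every free factor system, contrary to irreducibility.

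So $\F\neq\emptyset$. Let $[x,y]$ be the edge given by Proposition~\ref{nielsen}. Collapse its orbit, and let $\F'$ be the free factor system of vertex stabilizers of the resulting tree, which may be a point. These are the stabilizers of the classes of the equivalence relation on $V$ generated by $gx\sim gy$, $g\in F$. Thus each $\phi_i$ preserves $\F'$, and by Theorem~\ref{periodic} so does each $\psi_i$. Since $\F'$ properly contains $\F$, it equals $\{[F]\}$. By minimality of the tree there is no other orbit of edges.
\end{proof}

\section{Periodic free factors: Proof of Theorem~\ref{periodic}}\label{SecPeriodic}

Let $I$ be the augmentation ideal of $\C[F]$. Let $W$ be the complex vector space with basis the conjugacy classes of $F$, and let $W_j$ be the image of $I^j$ in $W$. Every endomorphism of $F$ acts on $W$ and preserves each $W_j$. The first lemma is known (compare \cite[Section 5.4]{AKKN}), and we include a proof.

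\begin{lemma}\label{separate}
If $[a]-[b]\in W_j$ for all $j$, then $a$ and $b$ are conjugate.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_n$ be a basis of $F$ and let $\rho\colon F\to\GL_d(\C)$ be a representation. Write $\rho(x_i)=\exp X_i$, and define representations $\rho_z$, $z\in\C$, by $\rho_z(x_i)=\exp(zX_i)$. Since $\rho_0$ is trivial, $\rho_z(u)=O(z^j)$ for $u\in I^j$. The entire function $\tr\rho_z(a)-\tr\rho_z(b)$ therefore vanishes to infinite order at $0$, so it vanishes at $1$. Thus all characters agree on $a$ and $b$. They are conjugate in every finite quotient of $F$, and hence in $F$.
\end{proof}

\begin{lemma}\label{neat}
Let $\psi\in\IA_n(\Z/3)$ and $k\geq1$. Every $\psi^k$-invariant subspace of $W/W_j$ is $\psi$-invariant.
\end{lemma}

\begin{proof}
The space $W_l/W_{l+1}$ is an equivariant quotient of $(I/I^2)^{\otimes l}=H_1(F;\C)^{\otimes l}$. So $W/W_j$ has finite dimension, and the eigenvalues of $\psi$ on it are products of eigenvalues on $H_1(F;\C)$. They are therefore units congruent to $1$ modulo $3$ in the ring of algebraic integers.

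If the ratio $\zeta$ of two eigenvalues is a root of unity, then $(\zeta-1)/3$ is an algebraic integer all of whose conjugates have modulus at most $2/3$, so $\zeta=1$. Distinct eigenvalues thus have distinct $k$th powers. Near the spectrum of $\psi^k$ there is then a holomorphic $k$th root sending $\lambda^k$ to $\lambda$ for each eigenvalue $\lambda$ of $\psi$. Hence $\psi$ acts on $W/W_j$ as a polynomial in $\psi^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{periodic}]
Each component of a periodic system is periodic, so consider a nontrivial proper free factor $A$ with $\psi^k[A]=[A]$. Let $\Psi$ represent $\psi$, let $r\colon F\to A$ be a retraction, and let $W_A\subset W$ be the span of the classes of elements of $A$.

By Lemma~\ref{neat}, $W_A+W_j$ is $\psi$-invariant. So $[b]\in W_A+W_j$ for all $b\in\Psi(A)$ and all $j$. Since $r$ fixes $W_A$ pointwise and preserves $W_j$, we get $[b]-[r(b)]\in W_j$ for all $j$. By Lemma~\ref{separate}, every element of $\Psi(A)$ is conjugate into $A$.

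A finitely generated group of elliptic automorphisms of a tree has a fixed point \cite[I.6.5]{Serre}. Applied to a free splitting $S$ with $\F(S)=\{[A]\}$, this puts $\Psi(A)$ inside a conjugate of $A$. Nested free factors of equal rank coincide, so $\psi[A]=[A]$.
\end{proof}

\section{Fixing a Grushko tree: Proof of Proposition~\ref{elliptic}}\label{SecElliptic}

Let $\phi\in\h$. By Fact~\ref{rtt} there are free splittings rel $\F$ that are fixed by positive powers of $\phi$. Choose one, $S$, with $\F(S)$ minimal, and replace $\phi$ by a power that fixes it. Erase the vertices of valence two from $S$. Throughout this section we suppose that $S$ is not a Grushko tree, and we work toward a contradiction.

\subsection{Active turns}

Choose a vertex $v$ whose stabilizer $B$ is nontrivial and not in $V$. Let $\mathcal L$ be the set of edges issuing from $v$, and pick $e_0\in\mathcal L$. The stabilizer of $v$ in the mapping torus is $M_v=B\rtimes\langle t_{e_0}\rangle$.

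Apply Fact~\ref{rtt} to the restriction of $\phi$ to $B$, and pass to a further power. We obtain a free splitting $S_B$ of $B$, in which the members of $V$ contained in $B$ are elliptic, and an extension of the action to $M_v$ that is trivial on $S_B/B$. If $B$ is cyclic we make a specific choice: after squaring $\phi$ the element $t_{e_0}$ centralizes $B$, and we let it act trivially on the line $S_B$.

Blow up the vertices in the orbit of $v$ to copies of $S_B$, attaching the edges of $\mathcal L$ to vertices of $S_B$ in any equivariant way. This gives a free splitting $\widehat S$ rel $\F$ with $\F(\widehat S)$ strictly smaller than $\F(S)$. If each $t_e$, $e\in\mathcal L$, fixed a vertex of $S_B$, we could attach $e$ at such a vertex. Then $\phi$ would fix $\widehat S$, contrary to the choice of $S$.

So some $t_e$ is hyperbolic in $S_B$. Let $P^-$ and $P^+$ be its repelling and attracting ends. They lie in $\bdy B$, and since they are ends of $\widehat S$,
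\begin{equation}\label{notcarried}
P^+\text{ is carried by }\F(S)\text{ but not by }\F.
\end{equation}
Let $C$ be the stabilizer of $P^-$ in $B$, and put
\[
D=\{e\in\mathcal L: t_e\text{ is hyperbolic in $S_B$ with repelling end }P^-\}.
\]
A turn of $S$ is \emph{active} if it is a translate of a turn $(e,e')$ with $e\in D$ and $e'\in\mathcal L\setminus D$.

\begin{lemma}\label{active}\leavevmode
\begin{enumerate}
\item Either $C$ is trivial, or it is a maximal cyclic subgroup of $F$ with $\bdy C=\{P^-,P^+\}$.
\item The set $D$ is a finite union of $C$-orbits, and $bD\cap D=\emptyset$ for $b\in B\setminus C$. Also $D\neq\mathcal L$.
\item If $e\in D$ and $e'\in\mathcal L\setminus D$, then the sets $t_e^kU(e')$ converge to $P^+$ as $k\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Edge stabilizers of $S_B$ are trivial, so the amount of translation toward $P^-$ embeds $C$ in $\Z$. Suppose $C\neq1$. Roots of its nontrivial elements lie in $B$ and have the same axis, so $C$ is maximal cyclic. Each $t_e$ with $e\in D$ normalizes $C$ and so has the same axis as $C$.

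(2) The first sentence holds because $\mathcal L/B$ is finite and $t_{be}=bt_eb^{-1}$. It gives $D\neq\mathcal L$ unless $B=C$, and in that case $e_0\notin D$.

(3) Every $t_e$ with $e\in D$ has attracting end $P^+$. We have just seen this when $C\neq1$. When $C=1$ these elements are all equal, since any two differ by an element of $C$.

Now $t_e^ke'=b_ke'$, where $b_k=t_e^kt_{e'}^{-k}\in B$. Let $x\in S_B$ be the vertex at which $e'$ is attached in $\widehat S$. Since $e'\notin D$, the sequence $t_{e'}^{-k}x$ is bounded or converges to an end other than $P^-$. Hence $b_kx\to P^+$. The edge $b_ke'$ of $\widehat S$ leaves $S_B$ at $b_kx$, so $U(b_ke')\to P^+$.
\end{proof}

\subsection{Doubling}

\begin{lemma}\label{doubling}
If $\Psi$ represents an element $\psi\in\h$, then $\Psi(P^+)$ is not the end of a ray in $S$ that takes infinitely many active turns.
\end{lemma}

\begin{proof}
Suppose there is such a ray. Since $D/C$ is finite, there is a single $e\in D$ such that the ray takes infinitely many translates of turns $(e,e')$ with $e'\notin D$. The compact set $\Psi U(e)$ does not contain $\Psi(P^+)$. So we can choose two of these turns, $\tau_1$ and $\tau_2$, with no common edge and so far along the ray that $\Psi U(e)$ lies in the rear side of each. Say that $\tau_j$ is a translate of $(e,e_j)$.

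Let $\Theta=\Psi t_e^k\in\Aut(F)$, which represents $\psi\phi^k\in\h$. Then $\Theta U(e)=\Psi U(e)$. By Lemma~\ref{active}(3) we can fix $k$ so large that $\Theta U(e_1)$ and $\Theta U(e_2)$ lie in the front sides of both $\tau_1$ and $\tau_2$.

Let $\mathcal T$ be the set of translates of $(e,e_1)$ and $(e,e_2)$. Define the two \emph{children} of $\tau=g(e,e_j)$ to be $\Theta(g)\tau_1$ and $\Theta(g)\tau_2$. They belong to $\mathcal T$ and have no common edge, and $\Theta$ maps the two sides of $\tau$ into opposite sides of each child. So if the axis of $c\in F$ takes $\tau$, then $\Theta(c)$ is hyperbolic and its axis takes both children.

Suppose that the axis of $c$ takes $\tau$ and later $\tau'$, where $\tau,\tau'\in\mathcal T$ have no common edge. Some vertex separates them, and it has valence at least three. Hence the front side of $\tau$ meets the rear side of $\tau'$. If a child of $\tau$ and a child of $\tau'$ shared an edge $\epsilon$, oriented along the axis of $\Theta(c)$, then $\Theta$ would map these two sides into the disjoint sets $U(\epsilon)$ and $U(\bar\epsilon)$. So the four children have no edges in common.

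Let $\mu(c)$ be the largest number of $\langle c\rangle$-orbits in a $\langle c\rangle$-invariant family of pairwise edge-disjoint turns of $\mathcal T$ on the axis of $c$. We have shown that $\mu(\Theta(c))\geq2\mu(c)$ whenever $\mu(c)\geq1$. Some axis takes $\tau_1$, so after squaring we find $c$ with $\mu(c)\geq1$. The translation length of $\Theta^l(c)$ in $S$ is then at least $2^l$. This contradicts $\psi\phi^k\in\PG^\F$.
\end{proof}

We next build a splitting that records the active turns. For each coset $bC\subset B$, attach a new edge at $v$ and move the initial points of the edges in $bD$ to its other end. Do the same equivariantly at all translates of $v$. By Lemma~\ref{active}(2) the result is an $F$-tree with finite quotient and no vertex of valence one, so it is minimal. Collapse its old edges to obtain a splitting $T$.

The edge stabilizers of $T$ are the conjugates of $C$, and every subgroup elliptic in $S$ is elliptic in $T$. A line or ray of $S$ crosses new edges exactly where it takes active turns. So Lemma~\ref{doubling} has the following consequence, for every $\Psi$ representing an element of $\h$:
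\begin{equation}\label{inT}
\begin{array}{l}
\text{if $C=1$, then $\Psi(P^+)$ is carried by $\F(T)$;}\\[2pt]
\text{if $C\neq1$, then $\Psi(C)$ is elliptic in $T$.}
\end{array}
\end{equation}

\subsection{An invariant free factor system}

For the case $C\neq1$ we need a simple instance of accessibility \cite{BF}. The proof uses the standard refinement of one tree by another, as in \cite{GL}.

\begin{lemma}\label{access}
Let $\E$ be a set of subgroups of $F$ that are not all elliptic in any one free splitting. Let $C_1,\dots,C_q\in\E$ be pairwise nonconjugate maximal cyclic subgroups. Suppose that for each $i$ there is a splitting $T_i$ whose edge stabilizers are the conjugates of $C_i$ and in which all members of $\E$ are elliptic. Then $q\leq5n$.
\end{lemma}

\begin{proof}
We construct splittings $R_i$ in which all members of $\E$ are elliptic and whose edge stabilizers are exactly the conjugates of $C_1,\dots,C_i$. Start with $R_1=T_1$.

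Given $R_{i-1}$, replace each vertex $x$ by a copy of $T_i$ with its action of $F_x$. Attach each edge at $x$, equivariantly, to a vertex fixed by its stabilizer. This is possible because $C_1,\dots,C_{i-1}$ are elliptic in $T_i$. Let $R_i$ be the minimal subtree of the result. It collapses onto $R_{i-1}$ and maps equivariantly onto $T_i$, and the members of $\E$ are elliptic in it. By the hypothesis on $\E$, none of its edge stabilizers is trivial.

Edge stabilizers of $R_{i-1}$ are closed under taking roots, and hence so are its vertex stabilizers. The stabilizer $F_x\cap gC_ig^{-1}$ of a new edge therefore equals $gC_ig^{-1}$. Some edge of $R_i$ maps over an edge of $T_i$. Its stabilizer lies in a conjugate of $C_i$, so it is new. This completes the construction.

Now consider the graph of groups $R_q/F$. Euler characteristics give $\sum_x(\rank F_x-1)=n-1$, so fewer than $n$ vertex groups are noncyclic. A cyclic vertex group equals all of its incident edge groups. By minimality such a vertex does not have valence one, and if it has valence two we can erase it. Fact~\ref{count} then gives $q\leq5n$.
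\end{proof}

\begin{proof}[Proof of Proposition~\ref{elliptic}]
Let $\Psi$ range over the representatives of elements of $\h$. The support of $V$ together with all the points $\Psi(P^+)$ is $\h$-invariant. By \eqref{notcarried} and irreducibility it is $\{[F]\}$. If $C=1$, this contradicts \eqref{inT}.

Suppose $C\neq1$, and let $\E$ consist of $V$ and all the groups $\Psi(C)$. Since $P^+\in\bdy C$, the support of $\E$ is $\{[F]\}$. By \eqref{inT} all members of $\E$ are elliptic in $T$. They remain elliptic when the action on $T$ is precomposed with $\Psi^{-1}$, and the edge stabilizers then become the conjugates of $\Psi(C)$. By Lemma~\ref{access}, the $\h$-orbit of $[C]$ is finite.

The support of $V\cup\{C\}$ is therefore periodic under each element of $\h$, and so is $\h$-invariant by Theorem~\ref{periodic}. By \eqref{notcarried} it properly contains $\F$, and it is contained in the proper system $\F(S)$. This contradicts irreducibility. Hence $S$ is a Grushko tree.
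\end{proof}

\section{Nielsen pairs from finite quotients: Proof of Proposition~\ref{nielsen}}

Choose positive powers $\phi_i=\psi_i^{k_i}$, with $k_i$ divisible by $(10n)!$, that fix Grushko trees $T_i$. By Fact~\ref{collapse} we may assume that each $T_i$ has vertex set $V$. Write $[v,w]_i$ for the path from $v$ to $w$ in $T_i$, and $d_i(v,w)$ for its length.

\subsection{Making the factors finite}\label{SecQuotient}

Let $m\geq3$ be an integer, to be chosen in Section~\ref{SecLift}. For $A\in V$, let $A_m$ be the intersection of the subgroups of $A$ of index at most $m$. Let $N$ be the subgroup generated by all the $A_m$. It is preserved by every automorphism that preserves $\F$. The quotient $\bar F=F/N$ is the free product of a free group and the finite groups $A/A_m$, one for each component of $\F$. In particular $N\cap A=A_m$.

If $T$ is a Grushko tree, then $\bar T=T/N$ is a locally finite tree on which $\bar F$ acts with trivial edge stabilizers. Its set of nonfree vertices is $\bar V=V/N$, which we identify with the set of maximal finite subgroups of $\bar F$. Distinct members of $\bar V$ intersect trivially.

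Call a pair $(v,w)$ of points of $V$ \emph{good} if $\bar v\neq\bar w$ and each $\phi_i$ has a representative that fixes both $\bar v$ and $\bar w$.

\begin{lemma}\label{good}
For every $m\geq3$ there is a good pair.
\end{lemma}

\begin{proof}
Let $\Gamma<\Aut(\bar F)$ consist of the automorphisms induced by representatives of elements of $\h$. It contains the inner automorphisms, which we identify with $\bar F$.

We first show that $\Gamma/\bar F$ is a torsion group. If $\phi$ fixes a Grushko tree $T$ and $e$ is an edge of $T$, then $t_e$ acts on the locally finite tree $\bar T$ and fixes $\bar e$. Some positive power of $t_e$ fixes $g\bar e$ for all $g$ in a finite generating set of $\bar F$. Since $\bar F$ acts freely on edges, this power induces the identity on $\bar F$.

The finite factors of $\bar F$ have order at least three, so $\bar F$ has a characteristic, nonabelian free subgroup $L$ of finite index. The centralizer of $L$ in $\bar F$ is trivial. If $\gamma\in\Gamma$ is the identity on $L$, then $g^{-1}\gamma(g)$ centralizes $L$ for all $g\in\bar F$, so $\gamma=1$. Thus the torsion group $\Gamma/L$ embeds in the virtually torsion free group $\Out(L)$, and is finite. By \cite{KPS}, $\Gamma$ acts minimally on a tree $Y$ with finite stabilizers and finite quotient. (This is the usual proof of Nielsen realization; see \cite{Cul,HK}.)

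For $\bar A\in\bar V$, the points of $Y$ fixed by some nontrivial element of $\bar A$ form a subtree, because $\bar A$ has a fixed point. These subtrees are disjoint, because each point stabilizer in $\bar F$ lies in a member of $\bar V$. Collapse each of them to a point. Now $\bar F$ acts on $Y$ with trivial edge stabilizers, and the nonfree vertices are $\Gamma$-equivariantly identified with $\bar V$.

Erase the free vertices of valence two. By Fact~\ref{count}, $Y/\bar F$ has at most $10n$ oriented edges, so each $\phi_i$ acts trivially on it. Choose distinct $\bar v,\bar w\in\bar V$ joined in $Y$ by a path whose interior vertices are free. A representative of $\phi_i$ that fixes the first edge of this path fixes all of it, since twists at free vertices are trivial. So any lift $(v,w)$ is good.
\end{proof}

\subsection{Lifting a pair}\label{SecLift}

Call a turn of $T_i$ at $z$ \emph{small} if it is taken by a path $[x,y]_i$ such that $z\notin[x,y]_j$ for some $j$. This notion does not depend on $m$.

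\begin{lemma}\label{small}
There are finitely many $F$-orbits of small turns.
\end{lemma}

\begin{proof}
Let $(e,e')$ be small, with $x,y,z,i,j$ as above. A single edge $\epsilon$ of $T_j$ issuing from $z$ points toward both $x$ and $y$. So $U(\epsilon)$ contains $\bdy F_x$ and $\bdy F_y$, and hence meets both $U(e)$ and $U(e')$. The compact set $U(\epsilon)\subset\bdy F\setminus\bdy F_z$ is covered by the disjoint open sets belonging to the edges of $T_i$ at $z$, so it meets only finitely many of them. Up to translation there are finitely many choices of $(i,j,\epsilon)$.
\end{proof}

\begin{lemma}\label{pair}
The elements $\phi_1,\dots,\phi_\kappa$ have a common Nielsen pair.
\end{lemma}

\begin{proof}
Each $A\in V$ is residually finite, so a given nontrivial element of $A$ lies outside $N$ once $m$ is large. By Lemma~\ref{small} we can choose $m$ so that:
\begin{enumerate}
\item[(a)] no small turn has the form $(e,ae)$ with $a\in N$;
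\item[(b)] no small turn has a nontrivial twist that lies in $N$.
\end{enumerate}
Choose a good pair $(v,w)$ that minimizes $\sum_i d_i(v,w)$.

\emph{Each path $[v,w]_i$ embeds in $\bar T_i$.} If not, it takes a turn $(e,ae)$ at a vertex $z$, with $e$ pointing toward $v$ and $a\in N\cap F_z$. This turn is not small, by (a), so $z\in[v,w]_j$ for all $j$. Hence
\[
d_j(v,a^{-1}w)\leq d_j(v,z)+d_j(z,w)=d_j(v,w)
\]
for all $j$, and the inequality is strict for $j=i$. The pair $(v,a^{-1}w)$ has the same image in $\bar V$ as $(v,w)$, so it is good. This contradicts minimality.

It follows that an element $s_i\in Ft$ of the mapping torus of $\phi_i$ that fixes $\bar v$ and $\bar w$ fixes the whole image of $[v,w]_i$.

\emph{Every turn of every $[v,w]_i$ is small.} If not, some vertex $z$ is interior to all of these paths. Then $\bar z\neq\bar v$ and each $s_i$ fixes $\bar z$. So $(v,z)$ is good, again contradicting minimality.

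Finally, $t_e\in Ns_i$ for every edge $e$ of $[v,w]_i$, because both elements fix $\bar e$. So all twists along $[v,w]_i$ lie in $N$, and by (b) they are trivial. Thus $(v,w)$ is a Nielsen pair for $\phi_i$.
\end{proof}

\subsection{From a pair to an edge}\label{SecEdge}

\begin{lemma}\label{fold}
For each Grushko tree $T$ and each $i$ there is a Grushko tree $T'$, fixed by $\phi_i$, such that $d_{T'}\geq d_T$ on $V\times V$, with equality on Nielsen pairs for $\phi_i$.
\end{lemma}

\begin{proof}
Consider Grushko trees $T'$ that are fixed by $\phi_i$ and have an $F$-equivariant map $p\colon T'\to T$ sending edges to edges. A subdivision of $T_i$ is one. Choose $T'$ with the fewest orbits of edges. Since $p$ is the identity on $V$, we have $d_{T'}\geq d_T$.

Suppose that $p(e)=p(e')$ for a turn $(e,e')$ with trivial twist. The edges $e,e'$ lie in different orbits, since $F$ acts freely on the edges of $T$. Fold $ge$ with $ge'$ for all $g\in F$. The action of the mapping torus descends to the folded tree, because $t_e=t_{e'}$. The map $p$ also descends, so the folded tree has trivial edge stabilizers and the same nontrivial vertex stabilizers as $T$. Its minimal subtree contradicts the choice of $T'$.

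So $p$ is injective on every path whose twists are all trivial. This includes the path joining a Nielsen pair.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nielsen}]
Let $(v,w)$ be the pair given by Lemma~\ref{pair}. For a Grushko tree $T$, let $\sigma(T)$ be the least distance between distinct points of $V$, and call a pair \emph{shortest} if it realizes this distance. The path joining a shortest pair has only free vertices in its interior. These have finite valence, so there are finitely many orbits of shortest pairs.

Among Grushko trees with $d_T(v,w)\leq d_1(v,w)$, the integer $\sigma(T)$ is bounded. Choose such a tree $T$ with $\sigma(T)$ maximal and, subject to that, with the fewest orbits of shortest pairs.

Fix $i$ and take $T'$ from Lemma~\ref{fold}. Then $d_{T'}(v,w)=d_T(v,w)$ and $d_{T'}\geq d_T$. So $\sigma(T')=\sigma(T)$, and every shortest pair of $T'$ is shortest in $T$. By the choice of $T$, the two trees have the same shortest pairs. Each is joined in $T'$ by a path with free interior vertices, and is therefore a Nielsen pair for $\phi_i$. Thus a shortest pair $(x,y)$ of $T$ is a Nielsen pair for every $\phi_i$.

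It remains to make $x$ and $y$ adjacent. A vertex of $[x,y]$ at distance less than $\sigma(T)/2$ from $x$ has $x$ as its unique nearest point in $V$, and likewise for $y$. If the midpoint is a vertex, then $x$ is one of its nearest points in $V$. Apply Fact~\ref{collapse}, choosing at the midpoint the edge toward $x$. All but one of the edges of $[x,y]$ are collapsed, so $x$ and $y$ are the endpoints of an edge in a Grushko tree with vertex set $V$.
\end{proof}

\end{document}
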